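\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ac}{\mathfrak{a}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\md}{\mathsf{mid}}
\newcommand{\off}{\mathsf{off}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\rs}{rs}

\begin{document}

\title[A regularity dichotomy for poset homomorphisms]{A dichotomy for the regularity of ideals of poset homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
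Let $L(P,Q)$ be the monomial ideal of order-preserving maps between finite posets $P$ and $Q$. We characterize the posets $P$ for which the regularity formula conjectured by Juhnke-Kubitzke, Katth\"an and Saeedi Madani holds for every $Q$. For all other $P$, the largest regularity over targets of width $w$ is at least $w^{2-o(1)}$. For the four-element Boolean lattice it is $w^{2-o(1)}$ and also $o(w^2)$, a phenomenon that we trace to the Ruzsa--Szemer\'edi theorem. We also determine the maximal regularity and projective dimension in general, up to a constant factor in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

When a family of monomial ideals is indexed by combinatorial data, one hopes to read off the size of the minimal free resolution from that data. For finite posets $P$ and $Q$, Fl{\o}ystad, Greve and Herzog \cite{FGH} introduced the ideal
\[ L(P,Q)=\Big(\prod_{p\in P}x_{p,\phi(p)} \;:\; \phi\colon P\to Q \text{ order-preserving}\Big) \]
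in the polynomial ring over a field $\KK$ with variables $x_{p,q}$. We write $\KK[P,Q]$ for the quotient ring and $\ac(Q)$ for the \emph{width} of $Q$, the largest size of an antichain.

The case where $P$ or $Q$ is a chain is well understood. The regularity and the projective dimension were found by Ene, Herzog and Mohammadi \cite{EHM}, and the Betti numbers for a chain $P$ were studied by D'Al\`i, Fl{\o}ystad and Nematbakhsh \cite{DFN}. Building on the duality theorem of Herzog, Qureshi and Shikama \cite{HQS}, Juhnke-Kubitzke, Katth\"an and Saeedi Madani computed both invariants whenever $L(P,Q)$ is unmixed \cite[Theorem~4.3]{JKS}. They conjectured \cite[Conjecture~6.1]{JKS} that, if $P$ and $Q$ have $s$ and $t$ connected components, then always
\begin{align}
\reg\KK[P,Q]&=\ac(Q)(|P|-s)+s-1, \label{eq:conjreg}\\
\pdim\KK[P,Q]&\le \ac(P)(|Q|-t)+s(t-1)+1. \label{eq:conjpd}
\end{align}
Analogous ideals for graphs were recently considered in \cite{NQS}.

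Our main result determines the posets $P$ for which \eqref{eq:conjreg} is true, and shows that there is a wide gap between these and all others. An element of a cycle in the Hasse diagram is a \emph{transit} of that cycle if one of its two neighbors on the cycle lies below it and the other lies above it. Put
\[ R_P(w)=\max\{\reg\KK[P,Q] : \ac(Q)\le w\}. \]
This number is finite by \Cref{prop:regupper}.

\begin{restatable*}{theorem}{Dichotomy}\label{thm:dichotomy}
For a poset $P$ with $s$ connected components, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\reg\KK[P,Q]=\ac(Q)(|P|-s)+s-1$ for every poset $Q$.
\item[(b)] $R_P(w)=O(w^{2-\varepsilon})$ for some $\varepsilon>0$.
\item[(c)] Every cycle in the Hasse diagram of $P$ has at most one transit.
\end{enumerate}
If they fail, then $R_P(w)\ge w^2e^{-c\sqrt{\log w}}$ for an absolute constant $c$ and all sufficiently large $w$.
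\end{restatable*}

Condition (c) holds, for instance, if the Hasse diagram is a forest or if $P$ has no chain with three elements. The smallest poset violating it is the \emph{diamond} $\{\hat0<a,b<\hat1\}$. For the diamond the exponent $2$ is correct, but the growth is not quadratic.

To explain this, let $\rs(w)$ be the largest number of edges in a bipartite graph with $w$ vertices on each side whose edges can be partitioned into at most $w$ induced matchings. The Ruzsa--Szemer\'edi theorem \cite{RS} says that $\rs(w)=o(w^2)$. Let $\Theta$ be obtained from the diamond by adding two elements $u,v$ with $\hat0<u$, $v<u$ and $v<\hat1$.

\begin{restatable*}{theorem}{Removal}\label{thm:removal}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that every element of $P$ which is neither minimal nor maximal is comparable with exactly two other elements. Then $R_P(w)=o(w^2)$. In particular, for the diamond and for $\Theta$ we have
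\[ w^2e^{-O(\sqrt{\log w})}\le R_P(w)=o(w^2). \]
\item[(b)] $R_\Theta(6w)\ge\rs(w)$ for all $w$.
\end{enumerate}
\end{restatable*}

Thus the subquadratic bound for the regularity of $\KK[\Theta,Q]$ implies the Ruzsa--Szemer\'edi theorem, and every explicit form of it gives an explicit bound for $\rs(w)$.

Finally, we find what replaces \eqref{eq:conjreg} and \eqref{eq:conjpd} when both posets vary. The conjecture names the right parameters, but the products have to become powers.

\begin{restatable*}{theorem}{Growth}\label{thm:growth}
Let $m\ge2$.
\begin{enumerate}
\item[(a)] For $w\ge2$, the maximum of $\reg\KK[P,Q]$ subject to $|P|\le m$ and $\ac(Q)\le w$ lies between $w^{m/80}$ and $w^m$.
\item[(b)] For $w\ge12$, the maximum of $\pdim\KK[P,Q]$ subject to $|Q|\le m$ and $\ac(P)\le w$ lies between $w^{m/175}$ and $w^{2m}$.
\end{enumerate}
\end{restatable*}

So a target of width one gives a linear resolution, while a target of width two can give regularity exponential in $|P|$. All results hold over every field.

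\Cref{sect:aux} provides an elimination procedure for upper bounds and a construction of targets for lower bounds. \Cref{thm:growth} is proved in \Cref{sect:inv}, and \Cref{thm:dichotomy,thm:removal} in \Cref{sect:char}. The last two proofs adapt Behrend's use of spheres \cite{Beh} and the regularity argument of \cite{RS}. \Cref{sect:open} lists what remains open.

\section{Notations and conventions}

\subsection{Partial orders}
Posets are finite and nonempty unless stated otherwise, and $[n]=\{1<\dots<n\}$. Order-preserving maps are called \emph{isotone}. We write $p\lessdot p'$ if $p'$ covers $p$. Paths and cycles in a Hasse diagram are undirected. Its \emph{blocks} are the maximal connected subgraphs without a cut vertex.

By Dilworth's theorem, a poset of width at most $w$ can be partitioned into $w$ chains, some possibly empty. We refer to \cite{Die} for this and for Menger's theorem.

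\subsection{Minimal free resolutions}
For a squarefree monomial ideal $I$ in a polynomial ring $S$, put $r(I)=\reg S/I$ and $\pi(I)=\pdim S/I$. Both are $0$ for the zero ideal, and we set them to $-\infty$ for the unit ideal. They do not change when unused variables are added.

We use two facts from \cite{JKS}. If $P_1,\dots,P_s$ are the connected components of $P$, then by \cite[Corollary~3.2 and Proposition~4.2]{JKS}
\begin{equation}\label{eq:known}
\reg\KK[P,Q]=\sum_{i=1}^s\reg\KK[P_i,Q]+s-1\ \ge\ \ac(Q)(|P|-s)+s-1 .
\end{equation}

\section{Auxiliary results}\label{sect:aux}

\subsection{Minors}
A \emph{minor} of $I$ is an ideal obtained by substituting $0$ or $1$ for some of the variables. The next lemma is standard; compare \cite{DHS}.

\begin{lemma}\label{lem:minor}
Passing to a minor increases neither $r$ nor $\pi$. For every variable $x$,
\[ r(I)\le\max\{r(I|_{x=0}),\,r(I|_{x=1})+1\},\qquad \pi(I)\le\max\{\pi(I|_{x=0})+1,\,\pi(I|_{x=1})\}. \]
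\end{lemma}
\begin{proof}
For the substitution $x=0$, the first claim follows from Hochster's formula. Substituting $x=1$ in the minimal multigraded resolution of $S/I$ gives a resolution for $I|_{x=1}$ of the same length and with no larger shifts. The two inequalities follow from the exact sequence
\[ 0\to S/(I:x)(-1)\to S/I\to S/(I,x)\to0, \]
because $I:x=I|_{x=1}$ and $(I,x)=I|_{x=0}+(x)$.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $I=I_0+\sum_{q\in V}x_qI_q$, where $I_0$ and the $I_q$ are squarefree monomial ideals in variables other than the $x_q$. Suppose that $I_q=I_{q,1}+\dots+I_{q,k}$ and that, for each $c$, the squarefree monomial ideals $I_{q,c}$ with $q\in V$ are totally ordered by inclusion. Then there is $A\subseteq V$ with $|A|\le k$ and
\[ r(I)\le k+r\Big(I_0+\sum_{q\in A}I_q\Big). \]
\end{lemma}
\begin{proof}
We use induction on $|V|$. If $V=\emptyset$ or $k=0$, take $A=\emptyset$. Otherwise choose $q$ with $I_{q,k}$ largest. If $r(I)\le r(I|_{x_q=0})$, apply the induction hypothesis to $I|_{x_q=0}$. If not, then $r(I)\le 1+r(I|_{x_q=1})$, and
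\[ I|_{x_q=1}=(I_0+I_q)+\sum_{q'\ne q}x_{q'}(I_{q',1}+\dots+I_{q',k-1}). \]
Apply the induction hypothesis with $k-1$, and add $q$ to the resulting set.
\end{proof}

\subsection{Restricting the values}
Let $W=(W_p)_{p\in P}$ be a family of subsets of $Q$, called \emph{lists}. A \emph{solution} is an isotone map $\phi$ with $\phi(p)\in W_p$ for all $p$. For $F\subseteq P$, let
\[ L_P(W,F)=\Big(\prod_{p\notin F}x_{p,\phi(p)} : \phi\text{ a solution}\Big). \]
This is a minor of $L(P,Q)$. We call the elements of $F$ \emph{fixed}.

Let $p\notin F$. Then $L_P(W,F)=\sum_{q\in W_p}x_{p,q}I_q$, where $I_q$ is generated by the monomials $\prod_{p'\notin F\cup\{p\}}x_{p',\phi(p')}$ of the solutions with $\phi(p)=q$. For $A\subseteq W_p$ we have $\sum_{q\in A}I_q=L_P(W',F\cup\{p\})$, where $W'$ arises from $W$ by replacing $W_p$ with $A$. We say that $p$ can be \emph{fixed at cost $k$} if, for some $A$ with $|A|\le k$,
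\[ r(L_P(W,F))\le k+r(L_P(W',F\cup\{p\})). \]
By \Cref{lem:nested}, this is the case if the $I_q$ decompose into $k$ totally ordered families.

\begin{corollary}\label{cor:extremal}
A minimal or maximal element of $P$ can always be fixed at cost $\ac(Q)$.
\end{corollary}
\begin{proof}
If $p$ is maximal and $q<q'$ lie in $W_p$, then $I_q\subseteq I_{q'}$, since we may raise the value at $p$. Partition $Q$ into $\ac(Q)$ chains. Put $I_{q,c}=I_q$ if $q$ lies in the $c$-th chain, and $I_{q,c}=0$ otherwise. Minimal elements are treated dually.
\end{proof}

We say that two distinct elements $a,b\in P$ are \emph{$N$-matched} by the lists $W$ if the pairs $(\phi(a),\phi(b))$, taken over all solutions, are exactly $N$ pairs with distinct first entries and distinct second entries. In that case $L_P(W,P\setminus\{a,b\})$ is a complete intersection of $N$ quadrics. Hence \Cref{lem:minor} gives
\begin{equation}\label{eq:matched}
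\reg\KK[P,Q]\ge N .
\end{equation}

\subsection{Constructing the target}
A relation $R\subseteq W\times W'$ between two posets is \emph{monotone} if $(u,u')\in R$, $v\le u$ and $u'\le v'$ imply $(v,v')\in R$. Every relation between antichains is monotone.

\begin{lemma}\label{lem:realize}
Let $P$ be a poset. Suppose we are given disjoint posets $W_p$ for $p\in P$ and a monotone relation $R_{pp'}\subseteq W_p\times W_{p'}$ for each cover $p\lessdot p'$. For $u\in W_p$ and $u'\in W_{p'}$, put $u\le u'$ in each of the following cases:
\begin{itemize}
\item $p=p'$ and $u\le u'$ in $W_p$;
\item $p\lessdot p'$ and $(u,u')\in R_{pp'}$;
\item $p<p'$ is not a cover.
\end{itemize}
This is a partial order on $Q=\bigcup_pW_p$. The solutions for the lists $W_p$ are the choices $\phi(p)\in W_p$ which satisfy all the relations $R_{pp'}$. Moreover,
\[ \ac(Q)\le\min\{|P|,\,2\ac(P)\}\cdot\max_p\ac(W_p). \]
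\end{lemma}
\begin{proof}
Antisymmetry is clear. Let $u\le u'\le u''$ lie over $p\le p'\le p''$. If these three elements of $P$ are distinct, then $p<p''$ is not a cover, so $u\le u''$. Otherwise $u\le u''$ follows from monotonicity, or is immediate. The description of the solutions holds because a map is isotone as soon as it respects the covers.

An antichain of $Q$ lies over a subset of $P$ with no three-element chain. Such a subset is a union of two antichains, and the width bound follows.
\end{proof}

\section{Growth of the algebraic invariants}\label{sect:inv}

\subsection{The regularity}

\begin{proposition}\label{prop:regupper}
If $w=\ac(Q)$, then $\reg\KK[P,Q]\le w+w^2+\dots+w^{|P|-1}$.
\end{proposition}
\begin{proof}
Partition $Q$ into $w$ chains, and let $p_1,\dots,p_m$ be a linear extension of $P$. We show that $p_i$ can be fixed at cost $w^i$ once $p_1,\dots,p_{i-1}$ are fixed. This suffices, because an ideal with only $p_m$ unfixed is generated by variables.

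Let $D=\{p_1,\dots,p_i\}$. The \emph{type} of a solution $\phi$ is the map $\tau\colon D\to[w]$ recording the chain that contains each value. Let $I_{q,\tau}\subseteq I_q$ be generated by the monomials of the solutions of type $\tau$ with $\phi(p_i)=q$.

Suppose that $\phi$ and $\phi'$ have type $\tau$ and that $\phi(p_i)=q<q'=\phi'(p_i)$. Let $\psi$ be $\min(\phi,\phi')$ on $D$ and $\phi'$ outside $D$. The minimum exists because the types agree, and $\psi$ is isotone because $D$ is a down-set. So $\psi$ is a solution of type $\tau$ with $\psi(p_i)=q$, and it has the same monomial as $\phi'$. Hence $I_{q',\tau}\subseteq I_{q,\tau}$ whenever $I_{q,\tau}\ne0$. For each of the $w^i$ types we thus get a totally ordered family.
\end{proof}

The lower bounds use two counters whose sum is forced to be constant. For integers $k\ge2$ and $\ell\ge1$ we set
\begin{gather*}
N=k^\ell,\qquad K=\{0,\dots,k-1\},\qquad T=\{0,\dots,N-1\},\\
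\omega_i=\omega_{\ell+i}=k^{i-1}\quad(1\le i\le\ell).
\end{gather*}
We write $\bar d=k-1-d$ for $d\in K$. The set $K\times T$ is always ordered as the disjoint union of the $k$ chains $\{d\}\times T$. For arbitrary $d_1,\dots,d_{2\ell}\in K$,
\begin{equation}\label{eq:sum}
\sum_{i=1}^{2\ell}d_i\omega_i+\sum_{i=1}^{2\ell}\bar d_i\omega_i=2(N-1).
\end{equation}

\begin{proposition}\label{prop:reglower}
There are posets $P$ and $Q$ with
\begin{enumerate}
\item[(a)] $|P|=4\ell$, $\ac(Q)\le4k$ and $\reg\KK[P,Q]\ge k^\ell$;
\item[(b)] $|P|=10\ell+2$, $\ac(Q)\le2$ and $\reg\KK[P,Q]\ge2^\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $P=[2]\times[2\ell]$, with chains $a_1<\dots<a_{2\ell}$ and $b_1<\dots<b_{2\ell}$, and with $a_i\lessdot b_i$. We apply \Cref{lem:realize} to copies of $K\times T$. Write $(d_i,x_i)$ and $(e_i,y_i)$ for the values at $a_i$ and $b_i$, and impose
\[ d_i=e_i,\qquad x_{i-1}+d_i\omega_i\le x_i,\qquad y_{i-1}+\bar e_i\omega_i\le y_i . \]
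Here $x_0=y_0=0$, so for $i=1$ the inequalities restrict the posets at $a_1$ and $b_1$. All relations are monotone, and $\ac(Q)\le4k$.

Since $x_{2\ell},y_{2\ell}\le N-1$, equation \eqref{eq:sum} forces equality in all the inequalities. So $x_\ell$ has the digits $d_1,\dots,d_\ell$ in base $k$, and $y_\ell=N-1-x_\ell$. Every $x_\ell\in T$ occurs, as one sees by taking $d_{\ell+i}=\bar d_i$. Thus $a_\ell$ and $b_\ell$ are $N$-matched, and \eqref{eq:matched} applies.

(b) Order $\ZZ/2\times\RR$ by putting $(c,x)\le(c',x')$ if $c=c'$ and $x\le x'$, or if $x+1\le x'$. This is an infinite poset of width two, and $Q$ will be the union of the finite lists below. Let $G_i$ be the set of multiples of $2^{-i}$ in $[0,1)$, and let $E=1-2^{-\ell}$.

Let $P_0$ have the elements $t^j_i$ for $0\le i\le\ell$, and $z^j_i$ and $s_i$ for $1\le i\le\ell$, where $j\in\ZZ/2$. Its order is generated by $t^j_{i-1}<z^j_i<t^j_i$ and $s_i<z^j_i$. The lists are
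\begin{align*}
t^j_i&:\quad\{(j+i,\ i+x):x\in G_i\},\\
s_i&:\quad\{(0,\ i-1),\ (1,\ i-1)\},\\
z^j_i&:\quad\{(j+i-1,\ i-1+y):y\in G_{i-1}\}\ \cup\ \{(j+i,\ i+y+2^{-i}):y\in G_{i-1}\}.
\end{align*}
Write $(j+i,\,i+x^j_i)$ for the value at $t^j_i$. If $z^j_i$ takes a value in the first part of its list, then the relations with $t^j_{i-1}$ and $t^j_i$ say that $x^j_{i-1}\le y\le x^j_i$. In the second part they say that $x^j_{i-1}\le y$ and $y+2^{-i}\le x^j_i$; here we use that $x^j_{i-1}$ and $y$ both lie in $G_{i-1}$.

The value $(c,i-1)$ at $s_i$ lies below the whole second part. It lies below the whole first part if $c=j+i-1$, and below none of it otherwise. So for exactly one $j$ the element $z^j_i$ is forced into the second part. Therefore
\[ x^0_\ell+x^1_\ell\ge E. \]
Conversely, every pair $(x,E-x)$ with $x\in G_\ell$ is attained: choose the values at the $s_i$ according to the binary digits of $x$.

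The map $(c,y)\mapsto(c,2\ell+E-y)$ reverses the order. It preserves the list of $t^j_\ell$, on which it replaces $x$ by $E-x$. Let $P$ be obtained by gluing $P_0$ and its opposite poset along $t^0_\ell$ and $t^1_\ell$, and give the second copy the reflected lists. Then $|P|=10\ell+2$. The second copy forces $x^0_\ell+x^1_\ell\le E$ and allows every pair with equality. So $t^0_\ell$ and $t^1_\ell$ are $2^\ell$-matched.
\end{proof}

\subsection{The projective dimension}

\begin{proposition}\label{prop:pdupper}
If $w=\ac(P)$, then $\pdim\KK[P,Q]\le w(2w)^{|Q|}$.
\end{proposition}
\begin{proof}
We substitute values for the variables one at a time. By \Cref{lem:minor}, for the current ideal $I$ and any variable $x$, we can either set $x=1$ with $\pi(I)\le\pi(I|_{x=1})$, or set $x=0$ with $\pi(I)\le\pi(I|_{x=0})+1$. We always make such a choice. In particular, the unit ideal is never reached.

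Call a pair $(p,q)$ a \emph{zero} once $x_{p,q}$ has been set to $0$. As long as some isotone map avoids all zeros, we choose a pointwise minimal such map $\phi$. We treat its unassigned variables $x_{p,\phi(p)}$ along a linear extension of $P$, until a new zero appears. This must happen, as otherwise the ideal would become the unit ideal. When the process stops, the ideal is $(0)$. So $\pdim\KK[P,Q]$ is at most the total number of zeros.

Partition $P$ into $w$ chains, and let $q_1,\dots,q_n$ be a linear extension of $Q$. Let $Z_j$ be the set of all $p$ such that $(p,q_j)$ is a zero at the end. For $X\subseteq P$, let $\nu(X)$ consist of the least element of $\{p\in C:p\ge x\}$, for every $x\in X$ and every chain $C$ of the partition for which this set is nonempty. Then $X\subseteq\nu(X)$ and $|\nu(X)|\le w|X|$. Let $X_1$ consist of the least elements of the chains, and put $X_{j+1}=\nu(X_j)\cup Z_j$.

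\smallskip\noindent
\emph{Claim. For every map $\phi$ chosen in the process, the minimal elements of $\phi^{-1}(q_j)$ lie in $X_j$.}
\smallskip

We use induction on $j$. Let $p$ be minimal in $\phi^{-1}(q_j)$. We may assume that $p$ has a predecessor $p^-$ in its chain. Then $\phi(p^-)=q_i<q_j$. By the minimality of $\phi$, the value at $p$ cannot be lowered to $q_i$. There are two possible reasons.

The first is that $(p,q_i)$ is a zero, and then $p\in Z_i\subseteq X_j$. The second is that some $p'<p$ has $\phi(p')=q_l\not\le q_i$. Then $q_l<q_j$, and we may take $p'$ minimal in $\phi^{-1}(q_l)$, so that $p'\in X_l$. Since $p'\not\le p^-$, we get $p\in\nu(X_l)\subseteq X_j$. This proves the claim.

Now suppose that the zero $(p,q_j)$ was produced by $\phi$. Let $\sigma$ be the least element of the chain of $p$ with $\phi(\sigma)=q_j$. It is the least element of this chain lying weakly above some minimal element of $\phi^{-1}(q_j)$, so $\sigma\in\nu(X_j)$. Moreover, $\sigma$ determines $p$: starting at $\sigma$, the element $p$ is the first one in the chain whose variable $x_{p,q_j}$ is not set to $1$ at the end.

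Hence $|Z_j|\le w|X_j|$ and $|X_{j+1}|\le2w|X_j|$. The number of zeros is therefore at most $\sum_{j=1}^nw^2(2w)^{j-1}\le w(2w)^n$.
\end{proof}

\begin{proposition}\label{prop:pdlower}
There are posets with $\ac(P)\le6k$, $|Q|=16\ell+3$ and $\pdim\KK[P,Q]\ge k^\ell$.
\end{proposition}
\begin{proof}
Let $\Pi$ be obtained from $[3]\times[2\ell]$, whose elements we call $B_i\lessdot D_i\lessdot A_i$, by inserting an element $M$ between $A_\ell$ and $A_{\ell+1}$. We apply \Cref{lem:realize} to $\Pi$ twice, once to build $P$ and once to build $Q$. The posets over the elements of $\Pi$ are as follows.
\[
\begin{array}{c|c|c}
 &\text{in }P&\text{in }Q\\ \hline
A_i,\ B_i&K\times T&\{\lo<\hi\}\sqcup\{\off\}\\
D_i&\{0<\dots<k\}&\{0<1\}\\
M&T&\{\lo<\md<\hi\}
\end{array}
\]
Over the covers $D_{i-1}\lessdot D_i$ both relations contain all pairs. Over the other covers they are given by the next table. There, an element of $K\times T$ is written $(e,x)$, an element over $M$ is written $x$, and an element over $D_i$ is written $j$. Primes refer to the upper element.
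\[
\begin{array}{c|c|c}
\text{cover}&\text{related in $P$ if}&\text{only unrelated pair in }Q\\ \hline
A_{i-1}\lessdot A_i\quad(i\ne\ell+1)&x+e'\omega_i\le x'&(\hi,\lo)\\
A_\ell\lessdot M&x\le x'&(\hi,\lo)\\
M\lessdot A_{\ell+1}&x+e'\omega_{\ell+1}\le x'&(\hi,\lo)\\
B_{i-1}\lessdot B_i&x+\overline{e'}\omega_i\le x'&(\hi,\lo)\\
D_i\lessdot A_i&j\le e'+1&(1,\off)\\
B_i\lessdot D_i&e\le j'&(\off,0)
\end{array}
\]
All these relations are monotone. We have $\ac(P)\le6k$ and $|Q|=16\ell+3$.

The list of an element of $P$ is the part of $Q$ over the same element of $\Pi$, with the following restrictions.
\begin{itemize}
\item Over $D_i$, the element $0$ must map to $0$ and the element $k$ to $1$.
\item The value $\lo$ is forbidden over $A_1$ if $x\ge e\omega_1$, and over $B_1$ if $x\ge\bar e\omega_1$.
\item The value $\hi$ is forbidden everywhere over $A_{2\ell}$, and over $B_{2\ell}$ if $x<N-1$.
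\end{itemize}
A map respecting the lists is isotone exactly if it is isotone over each element of $\Pi$ and sends no related pair from the second table to the unrelated pair. In particular, each chain $\{e\}\times T$ maps either to $\off$ or into $\{\lo,\hi\}$.

We first show that every solution uses the value $\md$. Suppose that some solution does not. Let $d_i\in K$ be the largest element over $D_i$ that maps to $0$. By the last two rows of the table, the chain $\{d_i\}\times T$ does not map to $\off$, either over $A_i$ or over $B_i$. Let $\theta_i$ and $\theta_i'$ be the numbers of values $\lo$ on these two chains, and put $\theta_0=\theta'_0=0$. The first four rows and the lists over $A_1$ and $B_1$ give
\[ \theta_i\le\theta_{i-1}+d_i\omega_i,\qquad\theta_i'\le\theta'_{i-1}+\bar d_i\omega_i . \]
For $i=\ell+1$ the first inequality passes through $M$ and uses the absence of $\md$. By \eqref{eq:sum} we get $\theta_{2\ell}+\theta'_{2\ell}\le2N-2$. But the lists force $\theta_{2\ell}=N$ and $\theta'_{2\ell}\ge N-1$, a contradiction.

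Next, for each $x\in T$ we give a solution that uses $\md$ only at the element $x$ over $M$. Write $x=\sum_{i\le\ell}d_i\omega_i$ with $d_i\in K$, and put $d_{\ell+i}=\bar d_i$. Let
\[ \theta_i=\sum_{h\le i}d_h\omega_h\quad(i\le\ell),\qquad \theta_i=1+\sum_{h\le i}d_h\omega_h\quad(i>\ell),\qquad \theta'_i=\sum_{h\le i}\bar d_h\omega_h. \]
Define the map as follows.
\begin{itemize}
\item Over $D_i$, send $j$ to $0$ exactly if $j\le d_i$.
\item Over $A_i$, send the chains with $e<d_i$ to $\off$. On every other chain, send the first $\theta_i$ elements to $\lo$ and the rest to $\hi$.
\item Over $B_i$, send the chains with $e>d_i$ to $\off$, and treat the others in the same way with $\theta'_i$.
\item Over $M$, use $\lo$ below $x$, $\md$ at $x$, and $\hi$ above $x$.
\end{itemize}
A chain not sent to $\off$ has $e\ge d_i$ over $A_i$ and $\bar e\ge\bar d_i$ over $B_i$, so all rows of the table are respected. Since $\theta_{2\ell}=N$ and $\theta'_{2\ell}=N-1$, so are the lists.

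Now set the variables outside the lists to $0$, and set all others except the $x_{p,\md}$ to $1$. The resulting minor is the ideal generated by these $N$ variables. Its quotient has projective dimension $N$, and \Cref{lem:minor} completes the proof.
\end{proof}

\Growth
\begin{proof}
The upper bounds follow from \Cref{prop:regupper,prop:pdupper}.

(a) If $m\le24$, take $P=[2]$ and an antichain $Q$ of size $w$, which gives regularity $w$. If $m>24$ and $w\le16$, use \Cref{prop:reglower}(b) with $\ell=\lfloor(m-2)/10\rfloor\ge m/20$. In the remaining case use \Cref{prop:reglower}(a) with $k=\lfloor w/4\rfloor\ge w^{1/3}$ and $\ell=\lfloor m/4\rfloor\ge m/8$.

(b) If $m\le18$, take an antichain $P$ of size $w$ and $Q=[2]$. The projective dimension is then $w+1$ by \cite[Example~3.3]{JKS}. Otherwise use \Cref{prop:pdlower} with $k=\lfloor w/6\rfloor\ge w^{1/5}$ and $\ell=\lfloor(m-3)/16\rfloor\ge m/35$.
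\end{proof}

\section{From trees to diamonds}\label{sect:char}

\subsection{The dichotomy}
A \emph{transit of a block} is an element that has both a lower and an upper cover in that block.

\begin{lemma}\label{lem:blocks}
If a block of the Hasse diagram has two transits, then so does some cycle.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be transits of a block $B$. Split $a$ into two vertices $a^-$ and $a^+$, which receive the edges to its lower and upper covers in $B$, respectively. Split $b$ in the same way.

No single vertex $v$ meets all paths from $\{a^-,a^+\}$ to $\{b^-,b^+\}$. If $v$ is none of these four vertices, this holds because $B-v$ is connected. If $v=a^+$, we go from $a^-$ to a lower cover of $a$, and from there to $b$ inside the connected graph $B-a$. The other three cases are symmetric.

By Menger's theorem there are two disjoint such paths. Together they form a cycle of $B$ on which $a$ and $b$ are transits.
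\end{proof}

\begin{proposition}\label{prop:tame}
Let $P$ be connected, and suppose that every block of its Hasse diagram has at most one transit. Then
\[ r(L_P(W,\emptyset))\le\ac(Q)(|P|-1) \]
for every poset $Q$ and all lists $W$.
\end{proposition}
\begin{proof}
Put $w=\ac(Q)$, and let $C_1,\dots,C_w$ be a partition of $Q$ into chains. We use induction on $|P|$. For $|P|=1$ the ideal is generated by variables.

Let $|P|\ge2$. Choose a block $B$ and $z\in B$ such that no element of $B\setminus\{z\}$ has a neighbor outside $B$. This is possible: take a leaf of the block tree and its cut vertex, or any $z$ if there is only one block. Let $P'=(P\setminus B)\cup\{z\}$. Its Hasse diagram is obtained from that of $P$ by deleting $B\setminus\{z\}$, so $P'$ satisfies the hypotheses. Once all elements of $B\setminus\{z\}$ are fixed, the ideal has the form $L_{P'}(W',\emptyset)$, where $W'_z$ consists of the values in $W_z$ that extend over $B$. It therefore suffices to fix each of these elements at cost $w$.

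For those that are minimal or maximal in $P$, we use \Cref{cor:extremal}. Any other element $a\in B\setminus\{z\}$ is a transit of $B$, so there is at most one. If $a$ exists, then $z$ is not a transit of $B$. By symmetry we may assume that $z$ has no lower cover in $B$.

For $q\in W_a$, let $D_q$ be the set of all $y\in Q$ for which some map $B\to Q$ respects the covers, sends $a$ to $q$ and $z$ to $y$, and sends the fixed elements into their current lists. The value at $z$ can always be lowered, so $D_q$ is a down-set of $Q$. Let $J_y$ be generated by the monomials of the solutions on $P'$ that send $z$ to $y$. Then
\[ I_q=\sum_{c=1}^wI_{q,c},\qquad\text{where}\qquad I_{q,c}=\sum_{y\in D_q\cap C_c}J_y . \]
For each $c$, the sets $D_q\cap C_c$ are initial segments of $C_c$, so they are totally ordered by inclusion. By \Cref{lem:nested}, $a$ can be fixed at cost $w$.
\end{proof}

For the converse we use the following construction. Let $E\subseteq X\times Y$ be the edge set of a bipartite graph, partitioned into linearly ordered classes. We regard $E$ as a disjoint union of chains, and $X$ and $Y$ as antichains. Let $u\lessdot p\lessdot v$, where $W_u$ and $W_v$ are copies of $X$ and $Y$ in either order, and let $W_p=E$. The \emph{standard relations} are as follows. A vertex in $W_u$ is related to $e$ if it is an endpoint of some $e'\le e$. A vertex in $W_v$ is related to $e$ if it is an endpoint of some $e''\ge e$. Both relations are monotone, and they have the following property.
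\begin{itemize}
\item[$(*)$] If $x\in X$ and $y\in Y$ are both related to $e$, then $e$ lies weakly between two edges of its class, one with endpoint $x$ and the other with endpoint $y$.
\end{itemize}

\begin{proposition}\label{prop:wild}
If some cycle in the Hasse diagram of $P$ has two transits, then $R_P(w)\ge w^2e^{-c\sqrt{\log w}}$ for an absolute constant $c$ and all sufficiently large $w$.
\end{proposition}
\begin{proof}
Let $k$ and $h$ be positive integers. The squared Euclidean norm takes at most $hk^2$ values on $[k]^h$. So there is a set $\Sigma\subseteq[k]^h$ of at least $k^{h-2}/h$ vectors with a common norm $\rho$. For $\sigma,\sigma'\in\Sigma$ we have
\begin{equation}\label{eq:sphere}
\|2\sigma'-\sigma\|\ \ge\ \rho\ \ge\ \|(\sigma+\sigma')/2\|,
\end{equation}
and both inequalities are strict unless $\sigma=\sigma'$. Put
\[ X=[k]^h,\qquad Y=[2k]^h,\qquad E=\{(x,x+\sigma):x\in X,\ \sigma\in\Sigma\}. \]

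We partition $E$ in two ways, and order each class arbitrarily. In the poset $E_1$, the class of an edge is given by $\gamma=x-\sigma$. Its edges have the form $(\gamma+\sigma,\gamma+2\sigma)$. In the poset $E_2$, the class is given by $\gamma=2x+\sigma$. Its edges have the form $((\gamma-\sigma)/2,(\gamma+\sigma)/2)$. Each partition has at most $(3k)^h$ classes.

Suppose that $x\in X$ and $y\in Y$ are endpoints of edges of one class, with vectors $\sigma$ and $\sigma'$. Then $y-x=2\sigma'-\sigma$ for $E_1$, and $y-x=(\sigma+\sigma')/2$ for $E_2$. By \eqref{eq:sphere},
\begin{equation}\label{eq:inout}
\|y-x\|\ge\rho\ \text{ for }E_1,\qquad\|y-x\|\le\rho\ \text{ for }E_2,
\end{equation}
with equality only if the two edges coincide.

Let $a$ and $b$ be transits of a cycle. We apply \Cref{lem:realize}. Elements off the cycle receive one-element posets. Covers that are not edges of the cycle receive the relation containing all pairs. Removing $a$ and $b$ from the cycle leaves two paths, one of which may be empty.

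\smallskip\noindent{\sf Case I.} Both paths are nonempty.\\
Give a copy of $X$ to each element of the first path and a copy of $Y$ to each element of the second. Impose equality along both paths. Put $W_a=E_1$ and $W_b=E_2$, with the standard relations.

A solution has a value $x$ on the first path and a value $y$ on the second. By $(*)$ and \eqref{eq:inout}, we have both $\|y-x\|\ge\rho$ and $\|y-x\|\le\rho$. So equality holds, and the values at $a$ and at $b$ both equal the edge $(x,y)$.

\smallskip\noindent{\sf Case II.} One path is empty, say $a\lessdot b$.\\
The other path runs from a lower cover $u$ of $a$ to an upper cover $v$ of $b$, and $u\ne v$. Give a copy of $X$ to $u$ and copies of $Y$ to the other elements of this path. Along its first edge require $(x,y)\in E$, and along the others impose equality. Let $W_a$ and $W_b$ be copies of $E_1$. Relate $e\in W_a$ to $f\in W_b$ if $e\le f$, and use the standard relations for $u\lessdot a$ and $b\lessdot v$.

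In a solution we have $e'\le e\le f\le f'$, where $e'$ has endpoint $x$ and $f'$ has endpoint $y$. Since $(x,y)\in E$, we have $\|y-x\|=\rho$. By \eqref{eq:inout} we get $e'=f'$, and hence $e=f$.

\smallskip
In both cases every edge of $E$ gives a solution. So $a$ and $b$ are $|E|$-matched, and by \eqref{eq:matched}
\[ \reg\KK[P,Q]\ge k^{2h-2}/h,\qquad\ac(Q)\le|P|(3k)^h . \]
For large $w$, take $h=\lceil\sqrt{\log w}\,\rceil$ and $k=\lfloor\frac13(w/|P|)^{1/h}\rfloor$. Then $\ac(Q)\le w$, $k^h\ge w/(6^h|P|)$ and $k\le e^{\sqrt{\log w}}$. The claimed bound follows.
\end{proof}

\Dichotomy
\begin{proof}
The implication ``(a)$\Rightarrow$(b)'' is clear. \Cref{prop:wild} gives ``(b)$\Rightarrow$(c)'' and the last assertion.

``(c)$\Rightarrow$(a)'': By \Cref{lem:blocks}, \Cref{prop:tame} applies to each connected component $P_i$ of $P$. Taking all lists equal to $Q$, we get $\reg\KK[P_i,Q]\le\ac(Q)(|P_i|-1)$. Now use \eqref{eq:known}.
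\end{proof}

\subsection{The connection with induced matchings}
A pair $(X',Y')$ of vertex sets in a bipartite graph is \emph{$\varepsilon$-regular} if any two subsets of sizes at least $\varepsilon|X'|$ and $\varepsilon|Y'|$ have edge density within $\varepsilon$ of that of $(X',Y')$. We use the bipartite form of Szemer\'edi's regularity lemma \cite{Sze}. It states that for each $\varepsilon>0$ there is an $M$ with the following property. If both sides have $w\ge M$ vertices, then each side can be partitioned into the same number $m\le M$ of parts, with sizes differing by at most one, so that all but at most $\varepsilon m^2$ pairs of parts are $\varepsilon$-regular.

\begin{lemma}\label{lem:ordered}
Fix $k\ge1$. Let $E\subseteq X\times Y$, with $|X|,|Y|\le w$, be partitioned into at most $w$ linearly ordered classes. For $e\in E$, let $X_e$ be the set of endpoints in $X$ of the edges $e'\le e$, and let $Y_e$ be the set of endpoints in $Y$ of the edges $e''\ge e$. If $|E\cap(X_e\times Y_e)|\le k$ for all $e$, then $|E|=o(w^2)$.
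\end{lemma}
\begin{proof}
We may assume that $|X|=|Y|=w$. A vertex $x\in X$ lies on at most $k$ edges of any one class, because all of them lie in $X_e\times Y_e$ for the least such edge $e$. The same holds in $Y$, using the greatest such edge.

Apply the regularity lemma with some $\varepsilon>0$, and delete the following edges:
\begin{itemize}
\item those in irregular pairs, of which there are at most $4\varepsilon w^2$;
\item those in pairs of density less than $2\varepsilon$, of which there are at most $2\varepsilon w^2$;
\item for each class and each part $X'\subseteq X$, the first $\lceil k\varepsilon|X'|\rceil$ edges of the class that meet $X'$, or all of them if there are fewer;
\item likewise, for each class and each part $Y'\subseteq Y$, the last $\lceil k\varepsilon|Y'|\rceil$ edges of the class that meet $Y'$.
\end{itemize}
In total we delete at most $(6+2k)\varepsilon w^2+2Mw$ edges.

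Suppose that an edge $e$ in a pair $(X',Y')$ survives. Then $|X_e\cap X'|\ge\varepsilon|X'|$ and $|Y_e\cap Y'|\ge\varepsilon|Y'|$. By regularity, $X_e\times Y_e$ contains at least $\varepsilon^3|X'||Y'|$ edges, which exceeds $k$ for large $w$. So for large $w$ no edge survives. As $\varepsilon$ was arbitrary, the claim follows.
\end{proof}

\Removal
\begin{proof}
(a) Let $\ac(Q)\le w$. By \Cref{cor:extremal}, we can fix all minimal and maximal elements at cost $w$ each. Their lists then have at most $w$ elements. It suffices to show that each remaining element $p$ can be fixed at cost $o(w^2)$, uniformly in $Q$ and in the lists.

Let $u<p<v$ be the two elements comparable with $p$. Then $u$ is minimal and $v$ is maximal, so both are fixed. Put $X=W_u$ and $Y=W_v$. For $q\in W_p$ consider the rectangle
\[ \Gamma_q=\{(x,y)\in X\times Y:x\le q\le y\}. \]
Then $I_q=\sum_{(x,y)\in\Gamma_q}J_{x,y}$, where $J_{x,y}$ is generated by the monomials of the solutions on $P\setminus\{p\}$ with values $x$ at $u$ and $y$ at $v$.

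We assign values to the variables $x_{p,q}$ one at a time. Let $A$ be the set of $q$ assigned $1$ so far, and let $U$ be the set of pairs not in $\bigcup_{q\in A}\Gamma_q$. As long as some unassigned $q$ has $\Gamma_q\cap U\ne\emptyset$, choose one with $|\Gamma_q\cap U|$ maximal. Set $x_{p,q}=0$ if this does not lower $r$. Otherwise set $x_{p,q}=1$, which lowers $r$ by at most one, by \Cref{lem:minor}. At the end the ideal is $\sum_{q\in A}I_q$. So $p$ is fixed at cost $|A|$.

Fix $k\ge1$. Let $U_0$ be the value of $U$ at the first moment when all unassigned $q$ satisfy $|\Gamma_q\cap U|\le k$. At most $w^2/k$ elements enter $A$ before that moment. For each $q$ that enters later, choose a pair $e_q\in\Gamma_q$ which leaves $U$ at that step. These pairs are distinct and form a set $E\subseteq U_0$. Each of the corresponding rectangles $\Gamma_q$ contains at most $k$ elements of $E$.

A partition of $Q$ into $w$ chains induces a partition of $E$ into linearly ordered classes. By transitivity in $Q$, we have $X_{e_q}\times Y_{e_q}\subseteq\Gamma_q$. So \Cref{lem:ordered} gives $|A|\le w^2/k+o(w^2)$. Since $k$ was arbitrary, $|A|=o(w^2)$.

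The diamond and $\Theta$ satisfy the hypothesis of (a), and their lower bound is \Cref{prop:wild}.

(b) Let $E\subseteq X\times Y$ be a graph attaining $\rs(w)$. Take its induced matchings as the classes, each ordered arbitrarily. We apply \Cref{lem:realize} to $\Theta$. Give copies of $X$ to $\hat0$ and $u$, copies of $Y$ to $\hat1$ and $v$, and copies of $E$ to $a$ and $b$. Impose equality on $\hat0\lessdot u$ and on $v\lessdot\hat1$, require $(x,y)\in E$ on $v\lessdot u$, and use the standard relations at $a$ and $b$. Then $\ac(Q)\le6w$.

In a solution, the values $x$ at $\hat0$ and $y$ at $\hat1$ form an edge. The classes are induced matchings, so $(*)$ shows that this edge is the value at both $a$ and $b$. Every edge gives a solution. Hence $a$ and $b$ are $|E|$-matched, and \eqref{eq:matched} completes the proof.
\end{proof}

\section{Open problems}\label{sect:open}

\subsection{The exponent of a poset}
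Let $\eta(P)=\limsup_{w\to\infty}\log R_P(w)/\log w$. For a poset $P$ that is not an antichain, our results show that either $\eta(P)=1$ or $2\le\eta(P)\le|P|-1$. They also show that $\eta([2]\times[2\ell])\ge\ell$. We do not know the exact value in general.

\begin{problem}
Determine $\eta(P)$ from the Hasse diagram of $P$. Is it always an integer?
\end{problem}

\subsection{The projective dimension for a fixed target}
By \Cref{prop:pdupper}, for fixed $Q$ the projective dimension of $\KK[P,Q]$ is bounded by a polynomial in $\ac(P)$. We have no analogue of \Cref{thm:dichotomy} for this invariant.

\begin{problem}
Characterize the posets $Q$ for which $\pdim\KK[P,Q]=O(\ac(P))$. Does \Cref{thm:growth}(b) hold, with suitable constants, for all $w\ge2$?
\end{problem}

\end{document}
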